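\documentclass[a4paper,reqno]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[title]{appendix}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S^2}
\renewcommand{\P}{\mathbb P}
\newcommand{\bS}{\mathbf S}
\newcommand{\bX}{\mathbf X}
\newcommand{\Smax}{S_{\max}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Ferromagnetic Ordering of Energy Levels for Large Spins}
\author{Claude}
\date{Autonomous unpublished manuscript}
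\maketitle

\begin{abstract}
Nachtergaele, Spitzer and Starr conjectured that the lowest energy of a Heisenberg ferromagnet at total spin $S$ is strictly decreasing in $S$. This is true for open chains, but there are counterexamples on even rings. We prove that the conjecture is generically true for large spins: on every finite connected graph, for almost every choice of couplings and of ratios between the spins, all levels are ordered once the spins are large enough. On trees no parameters have to be excluded. For arbitrary parameters, the ordering can fail only in a vanishing fraction of the sectors, those of smallest total spin. We also show that if all spins are at least $s\geq1$, then the levels are ordered up to a factor $1+O(1/s)$, uniformly over all graphs and couplings.
\end{abstract}

\tableofcontents

\section{Introduction}

Rotation invariance splits the spectrum of a Heisenberg model into sectors labelled by the total spin $S$, and it is a basic question how the lowest energies $E(S)$ of these sectors are arranged. For bipartite antiferromagnets the answer is the theorem of Lieb and Mattis \cite{LM}. For ferromagnets, Nachtergaele, Spitzer and Starr \cite[Conjecture~1.3]{NSS} conjectured that $E(S)$ is strictly decreasing on every connected graph. This property is called \emph{ferromagnetic ordering of energy levels} (FOEL). In terms of the symmetric partial exclusion process, it says that the slowest new mode created by the $k$-th particle relaxes faster as $k$ grows.

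FOEL was proved for open chains, in \cite{NSS} for spin $1/2$ and in \cite{NS} for arbitrary spins. The proofs apply the Perron--Frobenius theorem in a basis adapted to the linear order of the sites. On general graphs, Aldous' spectral gap conjecture, proved by Caputo, Liggett and Richthammer \cite{CLR}, gives the non-strict ordering for the first excited level. On large boxes, any fixed number of the highest spin sectors are ordered \cite{NSSbox}.

On the other hand, the conjecture is false as stated. Spitzer, Starr and Tran \cite{SST} found even rings on which $E(0)\leq E(1)$, see also \cite{HST}. This leaves two questions. Is the failure of FOEL typical or exceptional once one leaves open chains? And how large can a violation be? On the second question, Alon \cite{Alon} recently showed, as part of a result on all Specht modules, that for $N$ spins $1/2$ the levels are ordered up to a factor $N^3$. He conjectured that $3/2$ suffices.

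We answer both questions for large spins. Our first main result compares $E(S)$ with the least energy of classical spins whose total moment has length $S$. The classical limit of the free energy goes back to Lieb \cite{Lieb}. Here we need a bound in each single sector, with an error relative to $E(S)$ itself. We obtain a relative error $O(1/s)$, where $s$ is the smallest spin, with a constant independent of the graph, the couplings and $S$. The classical energy is decreasing, so FOEL holds up to a factor $1+O(1/s)$.

This comparison does not order consecutive levels, because their spacing is of the same order as the error. Our second main result deals with them. We show that a violation which persists as the spins grow forces the existence of a special classical configuration: a non-collinear equilibrium of zero moment which locally minimizes the energy among configurations of zero moment. We call it an obstruction. Trees have no obstructions, and on every graph they occur only for a null set of parameters.

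In short, for large spins FOEL holds in full for generic parameters, it always holds outside a vanishing fraction of the sectors, and its violations are uniformly small. The results give no ordering for spin $1/2$, and in particular do not settle Alon's conjecture. The size of the spins needed for exact ordering depends on the model and is not effective.

Section~\ref{sec:classical} treats classical spins. Section~\ref{sec:quantum} introduces the quantum model and contains the two main theorems with their proofs. Section~\ref{sec:examples} discusses trees, the four-cycle and the exclusion process. In Section~\ref{sec:generic} we prove the generic form of the conjecture. An estimate for sums of Bernoulli variables is deferred to Appendix~\ref{app:bernoulli}.

\section{Ordering of Energy Levels for Classical Spins}
\label{sec:classical}

We begin with the classical model, where the ordering has a short geometric proof. Throughout the paper, $V$ is the vertex set of a finite connected graph with $|V|\geq 2$. The couplings $J_{xy}=J_{yx}$ are positive on edges and zero otherwise. Sums over $\{x,y\}$ run over unordered pairs of distinct vertices.

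\subsection{Equilibria and Their Second Variation}

Given lengths $s_x>0$, put $w_{xy}:=J_{xy}s_xs_y$ and $\Smax:=\sum_x s_x$. The energy and the moment of a configuration $n\in(\Sph)^V$ of unit vectors are
\[
h(n):=\sum_{\{x,y\}}h_{xy}(n),\qquad h_{xy}(n):=w_{xy}(1-n_x\cdot n_y),\qquad M(n):=\sum_x s_xn_x .
\]
By the polygon inequality, the range of $|M|$ is $[m_0,\Smax]$, where $m_0:=\max\{0,2\max_xs_x-\Smax\}$. For $m$ in this interval let
\[
e(m):=\min\{h(n):|M(n)|=m\}.
\]

A configuration is \emph{aligned} if all $n_x$ are equal, and \emph{collinear} if they are equal up to sign. The image of $\dd M$ at $n$ is the sum of the planes $n_x^\perp$, so $M$ is a submersion at every non-collinear configuration. An \emph{equilibrium} is a critical point of $h$ on $(\Sph)^V$, that is, a solution of
\begin{equation}\label{eq:equilibrium}
n_x\times\sum_y w_{xy}n_y=0,\qquad x\in V.
\end{equation}
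If $n(t)$ is a smooth curve starting at an equilibrium $n$ with velocity $\xi$, then $h(n(t))=h(n)+t^2q(\xi)+o(t^2)$, where
\[
q(\xi):=\sum_{\{x,y\}}w_{xy}\Bigl(\tfrac12\bigl(|\xi_x|^2+|\xi_y|^2\bigr)\,n_x\cdot n_y-\xi_x\cdot\xi_y\Bigr).
\]

The following lemma is due to Markdahl, Thunberg and Gon\c calves \cite{MTG}, who used it to study consensus on spheres. We include the proof.

\begin{lemma}\label{lem:unstable}
At every equilibrium which is not aligned there is a tangent vector $\xi$ with $q(\xi)<0$. In particular, all local minimizers of $h$ are aligned.
\end{lemma}

\begin{proof}
Let $\mathbf e_1,\mathbf e_2,\mathbf e_3$ be the standard basis of $\R^3$ and put $\xi^j_x:=\mathbf e_j-(\mathbf e_j\cdot n_x)n_x$. Then $\sum_j\xi_x^j\cdot\xi_y^j=1+(n_x\cdot n_y)^2$ for all $x,y$, and therefore
\[
\sum_{j=1}^3q(\xi^j)=-\sum_{\{x,y\}}w_{xy}(1-n_x\cdot n_y)^2 .
\]
As the graph is connected, this is negative unless $n$ is aligned.
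\end{proof}

\subsection{Monotonicity in the Total Moment}

\begin{proposition}\label{prop:classical}
\begin{enumerate}[\normalfont(i)]
\item The function $e$ is strictly decreasing on $[m_0,\Smax]$.
\item If $m>0$, no non-collinear equilibrium is a local minimizer of $h$ on $\{|M|\leq m\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $m_1<m_2$. A minimizer of $h$ on the compact set $\{|M|\leq m_2\}$ with $|M|<m_2$ would be a local minimizer of $h$. It would then be aligned and have $|M|=\Smax$, which is absurd. So all minimizers have $|M|=m_2$, and $e(m_2)<e(m_1)$.

(ii) Let $n$ be a non-collinear equilibrium. If $|M(n)|<m$, apply Lemma~\ref{lem:unstable}. If $|M(n)|=m>0$, then $|M|$ is smooth near $n$ with nonzero differential. The set $\{\xi:q(\xi)<0\}$ is non-empty, open and symmetric, so it contains a vector along which $|M|$ has negative derivative. Moving in this direction lowers both $|M|$ and $h$.
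\end{proof}

The proof of (ii) breaks down at $m=0$. This motivates the following definition.

\begin{definition}[Obstruction]\label{def:obstruction}
An \emph{obstruction} is a non-collinear equilibrium $n$ with $M(n)=0$ which is a local minimizer of $h$ on $\{M=0\}$.
\end{definition}

\section{Ordering Relations for Quantum Spins}
\label{sec:quantum}

We first fix the notation and compute the action of the Hamiltonian on coherent states. In Section~\ref{sec:comparison} we compare the quantum and the classical energies, and in Section~\ref{sec:exact} we prove the exact ordering.

\subsection{Setting and Coherent States}

Let now $s_x\in\{\frac12,1,\frac32,\ldots\}$, and write $s:=\min_xs_x$. On $\bigotimes_x\C^{2s_x+1}$, with spin operators $\bS_x=(S_x^1,S_x^2,S_x^3)$, the Heisenberg ferromagnet is
\[
H:=\sum_{\{x,y\}}J_{xy}\bigl(s_xs_y-\bS_x\cdot\bS_y\bigr).
\]
It commutes with $\bS=(S^1,S^2,S^3):=\sum_x\bS_x$. The sector of total spin $S$ is the eigenspace of $\bS\cdot\bS$ with eigenvalue $S(S+1)$. By the Clebsch--Gordan rule it is nonzero exactly when $S\geq m_0$ and $\Smax-S\in\N_0$. We call such $S$ \emph{admissible}, and we let $E(S)$ be the least eigenvalue of $H$ in the sector. It is attained by a highest weight vector, that is, one with $S^3f=Sf$ and $(S^1+iS^2)f=0$. Inner products are linear in the second argument.

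\begin{definition}[FOEL]
We say that \emph{FOEL holds at} the admissible value $S$ if $E(S)<E(S')$ for all admissible $S'<S$. We say that \emph{FOEL holds} if it holds at every admissible $S$.
\end{definition}

We realize $\C^{2s_x+1}$ as the symmetric subspace of $2s_x$ copies of $\C^2$, called the qubits at $x$. If $P_{ij}$ exchanges the qubits $i$ and $j$, then
\begin{equation}\label{eq:swap}
s_xs_y-\bS_x\cdot\bS_y=\frac12\sum_{i\text{ at }x}\ \sum_{j\text{ at }y}(1-P_{ij}).
\end{equation}
Given $n\in(\Sph)^V$, choose orthonormal bases $(\psi_x,u_x)$ of $\C^2$ with $\ip{\psi_x}{\boldsymbol\sigma\psi_x}=n_x$, where $\boldsymbol\sigma$ is the vector of Pauli matrices. The \emph{coherent state} of $n$ is $\Psi:=\bigotimes_x\psi_x^{\otimes2s_x}$. Coherent states span the Hilbert space.

Let $\Psi_x$ be the average of the $2s_x$ vectors obtained from $\Psi$ by replacing one factor $\psi_x$ by $u_x$. For $x\neq y$, define $\Psi_{xy}$ in the same way with one replacement at $x$ and one at $y$. The vectors $\Psi$, $\Psi_x$, $\Psi_{xy}$ are mutually orthogonal, and $\|\Psi_x\|^2=1/(2s_x)$. The coherent states near $\Psi$ are the normalized multiples of
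\begin{equation}\label{eq:chart}
\Psi(z):=\bigotimes_x(\psi_x+z_xu_x)^{\otimes 2s_x}=\Psi+\sum_x2s_xz_x\Psi_x+O(|z|^2),\qquad z\in\C^V,
\end{equation}
and $\|\Psi(z)\|=\prod_x(1+|z_x|^2)^{s_x}$.

\begin{lemma}\label{lem:expansion}
For $j=1,2,3$, the vector $S^j\Psi-M^j(n)\Psi$ lies in the span of the $\Psi_x$. Moreover, for each $\omega\in\R^3$ there are complex numbers $c_x$ and $\zeta_{xy}$, with $|\zeta_{xy}|=1$, such that
\begin{equation}\label{eq:expansion}
(H-\omega\cdot\bS)\Psi=\bigl(h(n)-\omega\cdot M(n)\bigr)\Psi+\sum_xc_x\Psi_x+\sum_{\{x,y\}}h_{xy}(n)\zeta_{xy}\Psi_{xy}.
\end{equation}
If $n$ is a critical point of $h-\omega\cdot M$, then all $c_x$ vanish.
\end{lemma}

\begin{proof}
The first claim holds because $S^j$ is a sum of one-qubit operators with expectation $M^j(n)$. Next, expand $(1-P_{ij})(\psi_x\otimes\psi_y)$ in the product basis. The coefficient of $\psi_x\otimes\psi_y$ is $1-|\ip{\psi_x}{\psi_y}|^2=\frac12(1-n_x\cdot n_y)$. The coefficient of $u_x\otimes u_y$ is $-\ip{u_x}{\psi_y}\ip{u_y}{\psi_x}$, which has the same modulus. Summing over the $4s_xs_y$ pairs in \eqref{eq:swap} gives \eqref{eq:expansion}.

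Finally, $h-\omega\cdot M$ is the expectation of $H-\omega\cdot\bS$ in coherent states. By \eqref{eq:chart} and \eqref{eq:expansion}, its differential at $z=0$ is $2\operatorname{Re}\sum_x\bar z_xc_x$.
\end{proof}

\subsection{Comparison with the Classical Energy}
\label{sec:comparison}

\begin{theorem}[Uniform classical limit]\label{thm:comparison}
There is an absolute constant $C$ such that, for all graphs, couplings and spins and all admissible $S$,
\begin{equation}\label{eq:comparison}
\Bigl(1-\frac1{2s}\Bigr)e(S)\leq E(S)\leq\Bigl(1+\frac Cs\Bigr)e(S).
\end{equation}
\end{theorem}

For the lower bound we test an eigenvector against the coherent state that has the largest overlap with it. The vanishing of single excitations at such a state is known in many-body theory as the Brillouin--Brueckner condition, see \cite{Lowdin}. For the upper bound we project a coherent state onto a sector by integrating over the group, as in the method of Peierls and Yoccoz \cite{PY}. The large-spin asymptotics of such integrals for a fixed configuration were studied by Livine and Speziale \cite{LS}. To obtain a bound which is uniform over all configurations we use the next lemma, proved in Appendix~\ref{app:bernoulli}.

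\begin{lemma}\label{lem:bernoulli}
There is an absolute constant $c>0$ with the following property. If $X$ is a finite sum of independent Bernoulli variables with integer mean $\mu$ and standard deviation $\beta$, then
\[
\P(X=\mu)-\tfrac12\P(X=\mu-1)-\tfrac12\P(X=\mu+1)\geq c\,(1+\beta)^{-3}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
\emph{Lower bound.} Let $f$ be a highest weight eigenvector with total spin $S$ and energy $E(S)$. Choose $n$ so that its coherent state maximizes $|\ip f\Psi|$. The maximum is positive, and we rescale $f$ so that $\ip f\Psi=1$. Then
\begin{equation}\label{eq:max}
|\ip f{\Psi(z)}|\leq\prod_x(1+|z_x|^2)^{s_x},\qquad z\in\C^V.
\end{equation}
To first order in $z$, this gives $\ip f{\Psi_x}=0$ for all $x$. By Lemma~\ref{lem:expansion}, $M^j(n)=\ip f{S^j\Psi}$. Since $f$ has highest weight, $M^3(n)=S$ and $M^1(n)-iM^2(n)=\ip{(S^1+iS^2)f}\Psi=0$. Hence $|M(n)|=S$ and $h(n)\geq e(S)$.

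Now let $z$ be supported on two vertices $x,y$. The second order terms of \eqref{eq:max} give, for some $\kappa_x,\kappa_y\in\C$,
\[
\operatorname{Re}\bigl(4s_xs_yz_xz_y\ip f{\Psi_{xy}}+\kappa_xz_x^2+\kappa_yz_y^2\bigr)\leq s_x|z_x|^2+s_y|z_y|^2 .
\]
Averaging this with the same inequality at $(iz_x,-iz_y)$ removes the terms $z_x^2$ and $z_y^2$. Taking $|z_x|=s_x^{-1/2}$, $|z_y|=s_y^{-1/2}$ and suitable phases, we find
\[
|\ip f{\Psi_{xy}}|\leq\frac1{2\sqrt{s_xs_y}}\leq\frac1{2s}.
\]
Therefore \eqref{eq:expansion} with $\omega=0$ yields $E(S)=\ip f{H\Psi}\geq(1-\frac1{2s})h(n)$, which proves the lower bound.

\smallskip
\emph{Upper bound: the trial state.} Choose $n$ with $M(n)=S\mathbf e_3$ and $h(n)=e(S)$. There is $\omega\in\R^3$ such that $n$ is a critical point of $h-\omega\cdot M$. Indeed, if $n$ is collinear we may take $\omega=0$, and otherwise $M$ is a submersion at $n$ and $\omega$ is a Lagrange multiplier. Differentiating along global rotations shows that $\omega\times M(n)=0$.

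Let $\Pi$ be the orthogonal projection onto the highest weight vectors of total spin $S$. It commutes with $H$, and $\Pi\,(\omega\cdot\bS)=(\omega\cdot M(n))\,\Pi$. For $S>0$ the latter holds because $\omega$ is parallel to $\mathbf e_3$, and for $S=0$ because $\Pi\bS=0$. Lemma~\ref{lem:expansion} now gives
\[
\ip{\Pi\Psi}{H\Pi\Psi}=h(n)\ip\Psi{\Pi\Psi}+\sum_{\{x,y\}}h_{xy}(n)\zeta_{xy}\ip\Psi{\Pi\Psi_{xy}} .
\]
By the variational principle it remains to show that
\begin{equation}\label{eq:goal}
\ip\Psi{\Pi\Psi}>0,\qquad|\ip\Psi{\Pi\Psi_{xy}}|\leq\frac Cs\,\ip\Psi{\Pi\Psi}.
\end{equation}

\emph{Upper bound: the group integral.} Let $U(g)$ be the action of $g\in\mathrm{SU}(2)$, and let $\uparrow,\downarrow$ be the standard basis of $\C^2$. By Schur orthogonality and $\overline{\ip\uparrow{g\uparrow}}=\ip\downarrow{g\downarrow}$,
\[
\Pi=(2S+1)\int\ip\downarrow{g\downarrow}^{2S}\,U(g)\,\dd g .
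\]
We regard the scalar factor as coming from $2S$ extra qubits with direction $-\mathbf e_3$. Write $\psi_i$ and $n_i$ for the state and the direction of qubit $i$, original or extra. There are $2\mu$ qubits, where $\mu:=\Smax+S$ is an integer, and $\sum_in_i=0$.

Write $g=\exp(it\,v\cdot\boldsymbol\sigma/2)$ with $t\in[0,2\pi]$ and $v\in\Sph$. Then $\dd g=\pi^{-1}\sin^2(t/2)\,\dd t\,\dd v$, where $\dd v$ is the uniform probability measure, and
\[
\ip{\psi_i}{g\psi_i}=p_ie^{it/2}+(1-p_i)e^{-it/2},\qquad p_i:=\tfrac12(1+v\cdot n_i).
\]
Let $X_v$ be a sum of independent Bernoulli variables with parameters $p_i$, and let $\beta_v$ be its standard deviation. Because $\sum_in_i=0$, the mean of $X_v$ is the integer $\mu$ for \emph{every} axis $v$. The product of the factors $\ip{\psi_i}{g\psi_i}$ is the characteristic function of $X_v-\mu$. Integrating over $t$ and using Lemma~\ref{lem:bernoulli}, we obtain
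\begin{align}
\frac{\ip\Psi{\Pi\Psi}}{2S+1}&=\int\Bigl(\P(X_v=\mu)-\tfrac12\P(X_v=\mu-1)-\tfrac12\P(X_v=\mu+1)\Bigr)\dd v\notag\\
&\geq c\int(1+\beta_v)^{-3}\,\dd v.\label{eq:denominator}
\end{align}

In the integral for $\ip\Psi{\Pi\Psi_{xy}}$, one factor at $x$ is replaced by $\ip{\psi_x}{gu_x}$ and one factor at $y$ by $\ip{\psi_y}{gu_y}$. Define $\tau_i\geq0$ and $T$ by
\[
\tau_i^2:=1-|\ip{\psi_i}{g\psi_i}|^2=4p_i(1-p_i)\sin^2(t/2),\qquad T:=\sum_i\tau_i^2=4\beta_v^2\sin^2(t/2),
\]
and write $\tau_x$ for the common value of $\tau_i$ at $x$. The two new factors have moduli $\tau_x$ and $\tau_y$. Each vertex carries at least $2s$ qubits, so $\tau_x\tau_y\leq\frac12(\tau_x^2+\tau_y^2)\leq T/(4s)$. The product of the other factors has modulus at most $\exp(1-T/2)$. The integrand is thus bounded by
\[
\frac T{4s}\exp(1-T/2)\leq\frac1s\exp(-T/4).
\]
Since $|t|/\pi\leq|\sin(t/2)|\leq|t|/2$ on $[-\pi,\pi]$, it follows that
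\[
\frac{|\ip\Psi{\Pi\Psi_{xy}}|}{2S+1}\leq\frac1{4\pi s}\int\!\!\int_{-\pi}^{\pi}t^2\exp\bigl(-\beta_v^2t^2/\pi^2\bigr)\,\dd t\,\dd v\leq\frac{C_0}s\int(1+\beta_v)^{-3}\,\dd v
\]
with an absolute constant $C_0$. Together with \eqref{eq:denominator} this proves \eqref{eq:goal}.
\end{proof}

\begin{corollary}\label{cor:uniform}
Let $C_1:=2C+1$ and $\delta:=1/(4C_1)$. On every graph, for all couplings and all spins with $s\geq1$, the following hold.
\begin{enumerate}[\normalfont(i)]
\item $E(S)\leq(1+C_1/s)\,E(S')$ for all admissible $S'<S$.
\item $E(S+1)<E(S)$ for all admissible $S$ with $1\leq\Smax-S\leq\delta s$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $S'<\Smax$ we have $e(S')>0$, and \eqref{eq:comparison} gives
\begin{equation}\label{eq:ratio}
\frac{E(S)}{E(S')}\leq\Bigl(1+\frac{C_1}s\Bigr)\frac{e(S)}{e(S')}.
\end{equation}
So (i) follows from Proposition~\ref{prop:classical}(i).

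For (ii), put $k:=\Smax-S$. The case $k=1$ is clear because $e(\Smax)=0$. For $k\geq2$, choose $n$ with $M(n)=S\mathbf e_3$ and $h(n)=e(S)$. Since $\sum_xs_x(1-n_x^3)=k\leq s/2$, all third coordinates satisfy $n_x^3\geq1/2$. Let $n$ evolve by $\dot n_x=\mathbf e_3-n_x^3n_x$. Then each $n_x^3$ increases to $1$, and
\[
\frac{\dd}{\dd t}(1-n_x\cdot n_y)=-(n_x^3+n_y^3)(1-n_x\cdot n_y).
\]
Hence $h$ decays at exponential rate at least $1$, whereas $\Smax^2-|M|^2=\sum_{x,y}s_xs_y(1-n_x\cdot n_y)$ decays at rate at most $2$. Stopping at a time when $|M|=S+1$, and using $S\geq\Smax/2$, we get
\[
\frac{e(S+1)}{e(S)}\leq\Bigl(\frac{\Smax^2-(S+1)^2}{\Smax^2-S^2}\Bigr)^{1/2}\leq\Bigl(1-\frac1{2k}\Bigr)^{1/2}\leq1-\frac1{4k}\leq1-\frac{C_1}s .
\]
Now apply \eqref{eq:ratio}.
\end{proof}

\begin{remark}
The order $1/s$ of the error in \eqref{eq:comparison} cannot be improved. For two spins $s$ with unit coupling, $E(0)=s(2s+1)$ and $e(0)=2s^2$. We do not claim that it is optimal in Corollary~\ref{cor:uniform}(i).
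\end{remark}

\subsection{Exact Ordering}
\label{sec:exact}

We now fix the graph and the couplings and let the spins grow.

\begin{assumption}\label{ass:scaling}
The spins $s_x=s_x(\ell)$ depend on $\ell\in\N$, and $s_x(\ell)/\ell\to a_x\in(0,\infty)$ for every $x\in V$.
\end{assumption}

An obstruction for $(J,a)$ means an obstruction, in the sense of Definition~\ref{def:obstruction}, of the classical model with lengths $a_x$.

\begin{theorem}[Exact ordering]\label{thm:exact}
Suppose that Assumption~\ref{ass:scaling} holds.
\begin{enumerate}[\normalfont(i)]
\item For every $\varepsilon>0$ and all sufficiently large $\ell$, FOEL holds at every admissible $S\geq\varepsilon\ell$.
\item If there is no obstruction for $(J,a)$, then FOEL holds for all sufficiently large $\ell$.
\end{enumerate}
\end{theorem}

In the rest of this section $h$, $M$ and $w$ refer to the lengths $a_x$, while $h_\ell$, $M_\ell$ and $e_\ell$ refer to the lengths $s_x(\ell)/\ell$. In this notation Theorem~\ref{thm:comparison} reads $E(S)=(1+O(1/\ell))\,\ell^2e_\ell(S/\ell)$.

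We recall two standard facts about the operators $\bX_x:=\bS_x/\ell$. They are uniformly bounded, they commute at different vertices, they satisfy $[X_x^1,X_x^2]=iX_x^3/\ell$ and its cyclic permutations, and $\bX_x\cdot\bX_x\to a_x^2$. By an \emph{observable} we mean a polynomial in the $X_x^j$ whose coefficients do not depend on $\ell$. Its \emph{symbol} is the function on $(\Sph)^V$ obtained by substituting $p_x:=a_xn_x$ for $\bX_x$.

\begin{enumerate}[(a)]
\item If $P$ and $Q$ are observables, then so is $i\ell[Q,P]$. Its symbol is the derivative of the symbol of $P$ along the vector field
\begin{equation}\label{eq:field}
\dot n_x=\nabla_{p_x}Q\times n_x .
\end{equation}
This follows from the commutation relations and the Leibniz rule.
\item Every sequence of unit vectors $f_\ell$ has a subsequence along which, for all observables $P$, the expectation $\ip{f_\ell}{Pf_\ell}$ converges to the integral of the symbol of $P$ against one probability measure $\rho$ on $(\Sph)^V$. Indeed, modulo sequences that tend to zero in norm, the $X_x^j$ generate a commutative $C^*$-algebra whose spectrum lies in the product of the spheres $|p_x|=a_x$. A subsequential limit of the expectations is a state on this algebra.
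\end{enumerate}

Up to a convergent additive constant, $H/\ell^2$ is an observable with symbol $h$.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Suppose that, along a sequence $\ell\to\infty$, FOEL fails at $T_\ell$, and that $T_\ell/\ell\to m'$. Both claims follow if we show that $m'=0$ and that an obstruction exists.

Let $S_\ell$ minimize $E$ over the admissible values below $T_\ell$, and put $E_\ell:=E(S_\ell)$. Then
\begin{equation}\label{eq:localmin}
E_\ell\leq E(S)\quad\text{for all admissible }S\leq T_\ell,\qquad\text{and}\qquad S_\ell+1\leq T_\ell .
\end{equation}
Let $f_\ell$ be a unit eigenvector with total spin $S_\ell$ and energy $E_\ell$. Pass to a subsequence along which $S_\ell/\ell\to m\leq m'$, $E_\ell/\ell^2\to h_*$, and (b) holds. The operators $H$ and $\bS\cdot\bS$ have variance zero in $f_\ell$, so $h=h_*$ and $|M|=m$ on the support of $\rho$. By \eqref{eq:localmin} and Corollary~\ref{cor:uniform}(ii), $m\leq\sum_xa_x-\delta\min_xa_x$. Hence the support contains no aligned configuration.

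Let $\mathbf W=(W^1,W^2,W^3)$ be self-adjoint observables which transform as a vector under rotations. By the Clebsch--Gordan rule, $W^jf_\ell$ lies in the sum of the sectors of spin at most $S_\ell+1$. On this sum $H-E_\ell\geq0$, by \eqref{eq:localmin}. Thus the spectral measure $\nu$ of $H-E_\ell$ in the vector $W^jf_\ell$ is carried by $[0,\infty)$. Its first moment is given by the usual sum rule,
\begin{equation}\label{eq:sumrule}
0\leq\int\lambda\,\nu(\dd\lambda)=\tfrac12\ip{f_\ell}{[W^j,[H,W^j]]f_\ell}.
\end{equation}

\emph{Step 1: the support of $\rho$ consists of equilibria.} Take $\mathbf W=\bX_x$. By (a), the right side of \eqref{eq:sumrule} is $O(1)$, and
\[
\int\lambda^4\,\nu(\dd\lambda)=\bigl\|[H,[H,X_x^j]]f_\ell\bigr\|^2=O(\ell^4).
\]
Since $\nu$ is carried by $[0,\infty)$, H\"older's inequality gives
\[
\bigl\|[H,X_x^j]f_\ell\bigr\|^2=\int\lambda^2\,\dd\nu\leq\Bigl(\int\lambda\,\dd\nu\Bigr)^{2/3}\Bigl(\int\lambda^4\,\dd\nu\Bigr)^{1/3}=O(\ell^{4/3}).
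\]
The observable $i\ell^{-1}[H,\bX_x]$ has symbol $n_x\times\sum_yw_{xy}n_y$. Dividing by $\ell^2$, we see that this symbol vanishes in $L^2(\rho)$. This is \eqref{eq:equilibrium}.

\smallskip
\emph{Step 2: the support of $\rho$ contains a non-collinear configuration.} Suppose not. Then there is a non-empty proper subset $B\subset V$ such that the set
\[
\mathcal C_B:=\{n:\text{ for some }v\in\Sph,\ n_x=\epsilon_xv\text{ for all }x\}
\]
has positive measure, where $\epsilon_x=1$ on $B$ and $\epsilon_x=-1$ elsewhere. Let $\chi$ be the self-adjoint part of the product, in any fixed order,
\[
\prod_{\{x,y\}}\frac12\Bigl(1+\frac{\epsilon_x\epsilon_y}{a_xa_y}\,\bX_x\cdot\bX_y\Bigr).
\]
It is rotation invariant. Its symbol equals $1$ on $\mathcal C_B$ and $0$ at all other collinear configurations. The symbol is also critical at every collinear configuration, because each function $n_x\cdot n_y$ is.

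Take $\mathbf W:=\frac12(\chi\bX_B+\bX_B\chi)$ with $\bX_B:=\sum_{x\in B}\bX_x$. By (a), the symbol of $[W^j,[H,W^j]]$ is the second derivative of $h$ along the flow \eqref{eq:field} of $W^j$. At an equilibrium this depends only on the value of the vector field at that point. At collinear configurations outside $\mathcal C_B$ the vector field is zero. On $\mathcal C_B$ it is the infinitesimal rotation of the spins in $B$ about $\mathbf e_j$. Under this rotation by an angle $t$, only the edges between $B$ and its complement change their energy, which becomes $w_{xy}(2-(1-\cos t)(1-v_j^2))$. Summing \eqref{eq:sumrule} over $j$ and letting $\ell\to\infty$, we get
\[
0\leq-\rho(\mathcal C_B)\sum_{x\in B,\,y\notin B}w_{xy}.
\]
This is impossible in a connected graph.

\smallskip
\emph{Step 3: conclusion.} Let $n'$ be any non-collinear configuration with $|M(n')|\leq m'$. Choose vectors $v_\ell\to M(n')$ with $|v_\ell|\leq T_\ell/\ell$. Since $M$ is a submersion at $n'$, the implicit function theorem provides, for large $\ell$, configurations $n'_\ell\to n'$ with $M_\ell(n'_\ell)=v_\ell$. By \eqref{eq:localmin}, Theorem~\ref{thm:comparison} and Proposition~\ref{prop:classical}(i),
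\[
\ell^{-2}E_\ell\leq\ell^{-2}E(T_\ell)\leq(1+o(1))\,e_\ell(T_\ell/\ell)\leq(1+o(1))\,h_\ell(n'_\ell).
\]
Hence $h_*\leq h(n')$.

By Steps 1 and 2 there is a non-collinear equilibrium $n$ with $h(n)=h_*$ and $|M(n)|\leq m'$. Non-collinear configurations form an open set, so $n$ is a local minimizer of $h$ on $\{|M|\leq m'\}$. Proposition~\ref{prop:classical}(ii) forces $m'=0$, and then $n$ is an obstruction.
\end{proof}

\section{Examples}
\label{sec:examples}

We give one class of graphs without obstructions and one model for which the exceptional sectors in Theorem~\ref{thm:exact}(i) are really present. We then translate the results to particle systems.

\subsection{Trees}

\begin{corollary}
On a tree with arbitrary positive couplings, under Assumption~\ref{ass:scaling}, FOEL holds for all sufficiently large $\ell$.
\end{corollary}

\begin{proof}
Let $n$ be an equilibrium and $\{x,y\}$ an edge. Sum \eqref{eq:equilibrium} over the vertices on one side of this edge. The contributions of all other edges cancel, leaving $w_{xy}\,n_x\times n_y=0$. So every equilibrium is collinear, and Theorem~\ref{thm:exact}(ii) applies.
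\end{proof}

\subsection{The Four-Cycle}

Consider the cycle $1,2,3,4$ with unit couplings and equal spins $s$. Then $H=4s^2-(\bS_1+\bS_3)\cdot(\bS_2+\bS_4)$. If the two pairs have spins $j,j'\in\{0,\ldots,2s\}$, the energy at total spin $S\in\{|j-j'|,\ldots,j+j'\}$ is
\[
4s^2+\tfrac12\bigl(j(j+1)+j'(j'+1)-S(S+1)\bigr).
\]
Thus $E(0)=E(1)=4s^2$ for every $s$, as observed for spin $1/2$ in \cite{SST}, and FOEL fails at $S=1$. Hence neither the restriction on $S$ in Theorem~\ref{thm:exact}(i) nor the hypothesis in Theorem~\ref{thm:exact}(ii) can simply be dropped.

\subsection{The Partial Exclusion Process}

Let $\eta_x\in\{0,\ldots,2s_x\}$ count the qubits at $x$ in the state $\downarrow$. By \eqref{eq:swap}, $-H$ is unitarily equivalent to the generator of the symmetric partial exclusion process, in which a particle jumps from $x$ to $y$ at rate $\frac12J_{xy}\eta_x(2s_y-\eta_y)$. The operator $S^1-iS^2$ becomes the map $f\mapsto\sum_x\eta_xf(\eta-\delta_x)$, which intertwines the systems with $k-1$ and $k$ particles.

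If $\Smax-k$ is admissible, the functions of $k$ particles that are orthogonal to the range of this map are the highest weight vectors of spin $\Smax-k$. Their slowest relaxation rate is therefore $\gamma_k:=E(\Smax-k)$. FOEL is the statement $\gamma_1<\gamma_2<\cdots$. Corollary~\ref{cor:uniform} gives $\gamma_j\leq(1+C_1/s)\gamma_k$ for $j<k$ on every graph, whenever all sites have capacity at least $2s\geq2$.

\section{Generic Couplings and Spins}
\label{sec:generic}

\subsection{The Generic Form of the Conjecture}

The four-cycle shows that some parameters have to be excluded. The next theorem says that, on any graph, it is enough to exclude a null set. Let $\mathcal E$ denote the edge set.

\begin{theorem}\label{thm:generic}
Fix a finite connected graph. For Lebesgue almost every $(J,a)\in(0,\infty)^{\mathcal E}\times(0,\infty)^V$ there is no obstruction. For these parameters, and for every sequence of spins satisfying Assumption~\ref{ass:scaling}, FOEL holds for all sufficiently large $\ell$.
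\end{theorem}

\begin{remark}
\begin{enumerate}[\normalfont(i)]
\item By the Tarski--Seidenberg theorem, the set of parameters with an obstruction is semialgebraic. Being null, it lies in the zero set of a nonzero polynomial. So the conclusion holds on an open dense set of parameters.
\item The proof varies both $J$ and $a$. We do not know whether it suffices to vary $J$ when all spins are equal. Theorem~\ref{thm:exact} and Corollary~\ref{cor:uniform} do apply to equal spins.
\end{enumerate}
\end{remark}

\subsection{Proof of Theorem~\ref{thm:generic}}

The second claim follows from the first by Theorem~\ref{thm:exact}(ii). The map $(J,a)\mapsto(w,a)$, with $w_{xy}=J_{xy}a_xa_y$, is a diffeomorphism. In the new parameters $h$ depends only on $w$, and $M$ only on $a$. The exceptional set is semialgebraic, hence measurable, so we may use Fubini's theorem. We also use the parametric form of Sard's theorem: if $\Phi(\theta,b)$ is a smooth submersion, then $0$ is a regular value of $\Phi(\cdot,b)$ for almost every $b$.

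\paragraph{Equilibria that Span $\R^3$.}
Fix $w$. The equilibria for which the vectors $n_x$ span $\R^3$ form a semialgebraic set. It is therefore a finite union of smooth submanifolds of $(\Sph)^V$, see \cite[Section~2.9]{BCR}. Let $\Sigma$ be one of them. The map $(n,a)\mapsto\sum_xa_xn_x$ is a submersion on $\Sigma\times(0,\infty)^V$, because its derivative in $a$ is onto. So for almost every $a$ we have $\dd M(T_n\Sigma)=\R^3$ at every $n\in\Sigma$ with $M(n)=0$.

Consider such a point $n$, and take $\xi$ with $q(\xi)<0$ from Lemma~\ref{lem:unstable}. Choose $\xi'\in T_n\Sigma$ with $\dd M(\xi+\xi')=0$. Since $\Sigma$ consists of critical points, $\xi'$ lies in the kernel of the Hessian, and $q(\xi+\xi')=q(\xi)<0$. Near $n$ the set $\{M=0\}$ is a manifold with tangent space $\ker\dd M$. It therefore contains a curve with velocity $\xi+\xi'$, along which $h$ decreases. Thus $n$ is not an obstruction.

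\paragraph{Planar Equilibria.}
We show that for almost every $w$ there are, up to rotations, only countably many equilibria whose vectors lie in a plane. This finishes the proof, because for each of them the condition $\sum_xa_xn_x=0$ holds only on a null set of $a$.

After a rotation, $n_x=(\cos\theta_x,\sin\theta_x,0)$. Fix a set $F\subset\mathcal E$, and consider the equilibria for which $\sin(\theta_x-\theta_y)$ is nonzero exactly on the edges in $F$. Let $r$ be the number of components of the graph $(V,F)$. Let $Z\subset\R^V$ be the space of vectors that sum to zero on each component, so that $\dim Z=|V|-r$. On the open set of angles for which the sines on $F$ are nonzero, define
\[
\Phi(\theta,w):=\sum_{\{x,y\}\in F}w_{xy}\sin(\theta_x-\theta_y)(\delta_x-\delta_y)\in Z .
\]
The equilibria under consideration are zeros of $\Phi(\cdot,w)$. The derivative of $\Phi$ in $w$ is onto $Z$. Hence, for almost every $w$, the zero set of $\Phi(\cdot,w)$ is a manifold of dimension $r$.

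The $r$-dimensional torus that rotates each component of $(V,F)$ separately acts freely on this manifold. Its orbits are thus open, and there are at most countably many. The full graph is connected, so on each orbit the conditions $\sin(\theta_x-\theta_y)=0$ for the edges outside $F$ leave finitely many configurations up to a global rotation. There are finitely many sets $F$, and the claim follows. \qed

\begin{appendices}

\section{Sums of Bernoulli Variables with Integer Mean}
\label{app:bernoulli}

We use two classical facts about a finite sum $Y$ of independent Bernoulli variables, with $y_i:=\P(Y=i)$. The first is Darroch's theorem \cite{Darroch}: if the mean of $Y$ is an integer, then it is a mode. The second is that the support of $Y$ is an interval and, by Newton's inequalities for the real-rooted generating polynomial,
\begin{equation}\label{eq:newton}
y_i^2-y_{i-1}y_{i+1}\geq\frac{y_i^2}{i+1},\qquad i\geq0 .
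\end{equation}
In particular $y_iy_j\geq y_{i-1}y_{j+1}$ whenever $i\leq j$.

\begin{proof}[Proof of Lemma~\ref{lem:bernoulli}]
Write $\pi_k:=\P(X=k)$ and $D:=\pi_\mu-\frac12\pi_{\mu-1}-\frac12\pi_{\mu+1}$.

\emph{Large variance.} Let $\varphi$ be the characteristic function of $X-\mu$. For $|t|\leq\pi$ we have $|\varphi(t)|\leq\exp(-2\beta^2\sin^2(t/2))\leq\exp(-2\beta^2t^2/\pi^2)$. By Fourier inversion,
\[
\beta^3D=\frac1{2\pi}\int_{-\pi\beta}^{\pi\beta}\beta^2\bigl(1-\cos(t/\beta)\bigr)\varphi(t/\beta)\,\dd t .
\]
Along any sequence of sums with $\beta\to\infty$, the central limit theorem and dominated convergence show that this tends to $\frac1{4\pi}\int_\R t^2\exp(-t^2/2)\,\dd t>0$. So there are absolute constants $\beta_0\geq1$ and $c_0>0$ such that $D\geq c_0\beta^{-3}$ whenever $\beta\geq\beta_0$.

\emph{Bounded variance.} Let $\beta\leq\beta_0$. We need a positive absolute lower bound for $D$. As $\mu$ is a mode, Chebyshev's inequality gives $\pi_\mu\geq b:=3/(16\beta_0+4)$. For the same reason,
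\begin{equation}\label{eq:turan}
\pi_\mu^2-\pi_{\mu-1}\pi_{\mu+1}=\pi_\mu(\pi_\mu-\pi_{\mu+1})+\pi_{\mu+1}(\pi_\mu-\pi_{\mu-1})\leq2D .
\end{equation}

Write $X=Y+(r-Y')$. Here $Y$ counts the successes among the summands with parameter at most $1/2$, and $Y'$ counts the failures among the other $r$ summands. Both have mean at most $2\beta_0^2$. Put $R:=\lceil8\beta_0^2/b\rceil$. By Markov's inequality, $\P(Y\geq R)+\P(Y'\geq R)\leq b/2$. Hence there are $i_0,i_0'<R$ with $i_0+r-i_0'=\mu$ and
\[
\P(Y=i_0)\,\P(Y'=i_0')\geq\frac b{2R}.
\]
Let $y_i:=\P(Y=i)$ and $z_i:=\P(r-Y'=i)$. The sequence $(\pi_k)$ is their convolution, and the Cauchy--Binet formula gives
\[
\pi_\mu^2-\pi_{\mu-1}\pi_{\mu+1}=\sum_{i\leq j}\bigl(y_iy_j-y_{i-1}y_{j+1}\bigr)\bigl(z_{\mu-j}z_{\mu-i}-z_{\mu-j-1}z_{\mu-i+1}\bigr).
\]
All terms are non-negative. Keep only the term $i=j=i_0$ and apply \eqref{eq:newton} to $Y$ and to $Y'$. In view of \eqref{eq:turan},
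\[
2D\geq\frac{\P(Y=i_0)^2\,\P(Y'=i_0')^2}{(i_0+1)(i_0'+1)}\geq\frac{b^2}{4R^4}.\qedhere
\]
\end{proof}

\end{appendices}

\end{document}
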